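\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\oM}{\overline{\mathbf M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Stable maps and Chow forms in mixed characteristic}
\author{Claude}
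\date{Autonomous unpublished manuscript}
\maketitle

\section{The problem}

In order to compactify Hurwitz schemes at small primes, Abramovich and Oort proved that $\ocM_{g,n}(\PP^r_S,d)$ is a proper Artin stack with finite stabilizers and a projective coarse moduli scheme \cite[Theorem 2.8]{ao}. In characteristic $0$ the coarse scheme is constructed in \cite{fp}; for other proofs of its projectivity see \cite{cornalba} and, by invariant theory, \cite{bs}. The charts of \cite{fp} use hyperplanes transversal to the map, and an inseparable map has none. The proof in \cite{ao} obtains properness from resolution of two-dimensional schemes and de Jong's alterations. It obtains projectivity from the Keel--Mori theorem \cite{keel-mori}, together with Koll\'ar's semipositivity theorem and ampleness criterion \cite{kollar}.

In this note we deduce the theorem (Theorem \ref{Th:main}) directly from the classical theory of stable pointed curves. The proof does not distinguish separable from inseparable maps, and it rests on three observations.
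\begin{enumerate}
\item If one marks the preimages of $2r+1$ suitable hyperplanes, the map {\bf extends to the stable model} of the pointed curve, by Hartogs' lemma.
\item A stable map is {\bf determined by its values} at sufficiently many extra marked points.
\item As $m$ extra points move, they sweep out an $m$-dimensional cycle in $\oM_{g,n+m}\times(\PP^r)^m$. By (2), the Chow form of this cycle is an {\bf injective morphism} from the stack to a projective space.
\end{enumerate}
The coarse scheme is then the Stein factorization of this morphism. None of the tools listed in the first paragraph is applied to stable maps. The only positivity statement we quote is the projectivity of $\oM_{g,N}$.

Several ingredients come from earlier work. Observation (1) is a variant of de Jong's three point lemma \cite{dj}, and the marking of hyperplane sections goes back to \cite{fp}. The contraction which ends our proof of properness is the one suggested in \cite{ao}. Smooth covers obtained by adding points appear in \cite{behrend}, and our space of extra points is the configuration space of \cite{fm}. Lemma \ref{Lem:Chow} is the Chow divisor of Knudsen and Mumford \cite{km}. Kapranov \cite{kapranov} realized $\oM_{0,n}$ inside a Chow variety, and Alexeev and Brion \cite{ab} used Chow morphisms to prove other moduli spaces projective. In genus $0$, ample divisors on the space of maps are produced from $\oM_{0,n+d}$ in \cite{chs}. I have not found the morphism (3) in the literature.

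One point concerns the base. In \cite{ao} the scheme $S$ is arbitrary, although \cite{keel-mori} and \cite{kollar} work over Noetherian bases. We prove the assertions about the stack, and the existence of the coarse scheme, for every $S$. We prove projectivity whenever $S$ is locally Noetherian, or flat over such a scheme. Some restriction is necessary: Section \ref{Sec:example}, which is not needed for the proof, gives an $S$ over which the coarse scheme is not of finite type.

\section{Stable maps}

\subsection{Definitions.}\label{Sec:def}
Fix integers $g,n,r,d\geq0$. A {\em prestable} pointed curve $(C,p)$ over $T$ is a flat, proper, finitely presented family of connected nodal curves of genus $g$, with disjoint sections $p=(p_1,\dots,p_n)$ in its smooth locus. An irreducible component of a geometric fiber is {\em stable} if $\omega_C(\sum p_i)$ has positive degree on it. A component with three marked points is stable.

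\begin{definition}
A {\em stable map} $(C,p,f)$ over $T$ is a prestable $n$-pointed curve with a morphism $f:C\to\PP^r$ of degree $d$ on the fibers, such that in every geometric fiber each component on which $f$ is constant is stable. Equivalently, $\cL=\omega_{C/T}(\sum p_i)\otimes f^*\cO(3)$ is relatively ample.
\end{definition}

This agrees with the definition in \cite{ao}, which asks for a finite automorphism scheme. Indeed, an unstable component on which $f$ is constant gives infinitely many automorphisms, and the converse is part of Theorem \ref{Th:main}.

Write $\cM$ for the category of stable maps over $\ZZ$, so that $\ocM_{g,n}(\PP^r_S,d)=\cM_S=\cM\times S$. A {\em coarse moduli scheme} is a morphism to a scheme which is bijective on isomorphism classes of geometric points and universal among morphisms to schemes.

Besides the basic theory of Hilbert schemes \cite{grothendieck} and of determinants of perfect complexes \cite{km}, we use the following facts.
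\begin{enumerate}
\item[(A)] For $2g-2+N>0$ the stack $\ocM_{g,N}$ of stable pointed curves is a proper Deligne--Mumford stack over $\ZZ$, and its coarse scheme $\oM_{g,N}$ is projective over $\ZZ$ (\cite{dm,knudsen,mumford}; see also \cite{bs}).
\item[(B)] Knudsen's two operations \cite[II, \S2]{knudsen}, both canonical and compatible with base change.

{\em Contraction.} If $2g-2+N>0$, a prestable $N$-pointed curve has a morphism $c$ onto a stable one, with $c_*\cO=\cO$. On a geometric fiber, $c$ collapses unstable components one at a time until none remains.

{\em Expansion.} Given a prestable $N$-pointed curve $(C,p)$ and an arbitrary section $x$, there is a prestable $(N+1)$-pointed curve with a morphism to $C$ which takes its markings to $(p,x)$. This is an isomorphism over the open subset of the base where $(C,p,x)$ is prestable.

Knudsen treats stable curves. The prestable case is obtained by adding auxiliary markings \'etale locally on the base; compare \cite{bm,behrend}.
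\item[(C)] The direct image of a coherent sheaf under a proper morphism of locally Noetherian Artin stacks is coherent \cite[Theorem 1.2]{olsson}.
\end{enumerate}

\subsection{Extra points and smooth parametrization.}
The fiber degree of $\cL$ is $\delta=2g-2+n+3d$. We may assume $\delta>0$, since otherwise $\cM$ is empty. A stable map has at most $\delta$ components. We fix
$$m=(3d+3)\,\delta .$$
A tuple $x=(x_1,\dots,x_m)$ of distinct smooth unmarked points of a geometric fiber is {\em well spread} if every component contains at least $3d+3$ of them. Such tuples exist, and they make $(C,p,x)$ a stable curve.

\begin{lemma}
$\cM$ is an Artin stack of finite type over $\ZZ$. Its diagonal is separated and quasi-finite.
\end{lemma}

{\bf Proof.} Descent is effective because $\cL$ is a canonical polarization. Isomorphisms preserve $\cL$, so their graphs have a fixed Hilbert polynomial, and $\Isom$ is a separated scheme of finite presentation. Its fibers are finite. Indeed, a subgroup of finite index in $\Aut(C,p,f)$ preserves each component $E$ and each branch at a node. It acts on $E$ through a finite group, either because $E$ is stable or because $E\to f(E)$ is finite.

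Let $\cU$ be the stack of quadruples $(C,p,x,f)$, where $(C,p,x)$ is a stable $(n+m)$-pointed curve and $(C,p,f)$ is a stable map. It is open in the relative $\Hom$ scheme, over $\ocM_{g,n+m}$, of degree $d$ maps from the universal curve to $\PP^r$. Hence it is a Deligne--Mumford stack of finite type. The pullback of $\cU\to\cM$ along a stable map over $T$ is an open subscheme of the $m$-th fiber power of the smooth locus of $C\to T$, and it contains the well spread tuples. So $\cU\to\cM$ is representable, smooth and surjective, and an \'etale atlas of $\cU$ is a smooth atlas of $\cM$. \qed

\subsection{Properness.}
It suffices to check the valuative criteria for a complete discrete valuation ring $R$ with algebraically closed residue field $k$. Let $K$ be its fraction field. Every smooth point of the special fiber of a curve over $R$ lies on a section.

\begin{lemma}\label{Lem:sep}
Let $(C,p,f)$ and $(C',p',f')$ be stable maps over $R$. Every isomorphism between their generic fibers extends over $R$.
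\end{lemma}

{\bf Proof.} Let $B\subset\PP^r(k)$ be the finite set of images of the nodes and marked points of $C_k$ and $C'_k$. Choose three points on each component of $C_k$ or $C'_k$ on which the map is nonconstant, in such a way that all their images are distinct and outside $B$. Lift these points to sections.

Through the generic isomorphism, a section of either curve determines a section of the other, with the same composite to $\PP^r$. We obtain corresponding tuples of sections $x$ of $C$ and $x'$ of $C'$. Their images in $\PP^r(k)$ show that on both curves they are disjoint and avoid the nodes and the markings. Thus $(C,p,x)$ and $(C',p',x')$ are stable curves, and the isomorphism extends by (A). It commutes with the maps to $\PP^r$ because it does so over $K$. \qed

\medskip
The diagonal of $\cM$ is therefore proper, hence finite. Now let $(C_K,p,f)$ be a stable map over $K$.

\begin{lemma}\label{Lem:ext}
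After a finite extension of $K$, the curve $(C_K,p)$ has a prestable model $C$ over $R$ to which $f$ extends.
\end{lemma}

{\bf Proof.} For $a\in R$ let $H_a\subset\PP^r_R$ be the hyperplane $\sum_j a^jX_j=0$. A nonzero polynomial of degree at most $r$ has at most $r$ roots. So for all but finitely many $a$, the preimage of $H_a$ in $C_{\overline K}$ contains no node and no component. Choose $2r+1$ such values of $a$ with distinct residues, and call the hyperplanes $H_0,\dots,H_{2r}$. For the same reason, each point of the scheme $\PP^r_R$ lies on at most $r$ of them.

Extend $K$, mark all points of $\bigcup f^{-1}(H_j)$ which are not yet marked, and add further markings until the curve is stable. After another extension, (A) provides a stable model $C$. Its local rings at the generic points of $C_k$ are discrete valuation rings. Hence $f$ is defined away from finitely many closed points of $C_k$.

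Let $z$ be one of these points, and put $U=\Spec\cO_{C,z}\smallsetminus\{z\}$. A point of $U$ which maps into some $H_j$ is the generic point either of a marked section or of a component of $C_k$. At most two such curves pass through $z$, and their generic points map into at most $2r$ of the hyperplanes. So $f(U)$ lies in $\PP^r_R\smallsetminus H_j\simeq\mathbb A^r_R$ for some $j$. The ring $\cO_{C,z}$ is Cohen--Macaulay of dimension $2$, so $\Gamma(U,\cO)=\cO_{C,z}$, and $f$ extends over $z$. Finally, forget the added markings. \qed

\medskip
It remains to make this model stable. Choose a tuple $y$ of new markings, three through each component of $C_k$ on which $f$ is nonconstant. Let $c:C\to C'$ be the contraction of $(C,p,y)$. These components are not collapsed, so $f$ is constant on the fibers of $c$ over closed points. As $c$ is proper and $c_*\cO=\cO$, we get $f=f'\circ c$ for a morphism $f':C'\to\PP^r$.

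A component of $C'_k$ on which $f'$ is constant carries none of the new markings, so $(C',p,f')$ is a stable map. On the geometric generic fiber, $c$ can collapse only components on which $f$ is constant. All of these are stable, so the contraction has no first step, and $c_K$ is an isomorphism. Hence $\cM$ is proper over $\ZZ$.

\subsection{Projectivity of the coarse moduli scheme.}
Let $(C,p,f)$ be a stable map over $T$. Put $Y_0=T$ and $C_0=C$. Inductively, put $Y_{i+1}=C_i$, and let $C_{i+1}\to Y_{i+1}$ be the expansion of $C_i\times_{Y_i}Y_{i+1}$ along the diagonal section.

The scheme $Y=Y_m$ is a tower of nodal curves over $T$. It is therefore flat and proper over $T$, with Cohen--Macaulay fibers of pure dimension $m$. By induction, it contains the scheme $Y^\circ$ of $m$-tuples of distinct smooth unmarked points of $C$ as an open subscheme, dense in every fiber.

Contracting the $(n+m)$-pointed curve $C_m\to Y$, and evaluating $f$ at the $m$ new markings, we obtain a morphism
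$$\phi:Y\longrightarrow \oM_{g,n+m}\times(\PP^r)^m\subset\PP^\ell .$$
Here the embedding is fixed once and for all by (A), with $\ell>m$. The construction commutes with base change. On $Y^\circ$ it reads
$$\phi(x)=\bigl(\text{contraction of }(C,p,x),\ f(x_1),\dots,f(x_m)\bigr).$$

\begin{lemma}\label{Lem:values}
Let $(C,p,f)$ and $(C',p',f')$ be stable maps over an algebraically closed field. Let $x$ be a well spread tuple on $C$, and let $x'$ be any $m$-tuple of distinct smooth unmarked points of $C'$. If $\phi(x)=\phi(x')$, then $(C,p,x,f)\simeq(C',p',x',f')$.
\end{lemma}

{\bf Proof.} By hypothesis the contraction of $(C',p',x')$ is a morphism $c:C'\to C$ with $c(x_i')=x_i$, and $f'(x'_i)=f(x_i)$. Let $E$ be a component of $C$, and let $E'\subset C'$ be the component which maps birationally onto it.

For $x_i\in E$, the fiber $c^{-1}(x_i)$ is connected and contains both $x'_i$ and a point $e_i\in E'$. These fibers are disjoint, so $f'$ is nonconstant on at most $d$ of them. For each of the others,
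$$f'(e_i)=f'(x_i')=f(x_i)=(f\circ c)(e_i).$$
Thus $f'$ and $f\circ c$ agree at more than $2d$ points of $E'$. The $2\times2$ minors of their coordinates are sections of an invertible sheaf of degree at most $2d$ on $E'$, so they vanish. Hence $f'=f\circ c$ on $E'$.

The components $E'$ now account for the whole degree $d$ of $f'$. So $f'$ is constant on every component collapsed by $c$, and all such components are stable. The contraction therefore has no first step, and $c$ is an isomorphism. \qed

\medskip
Let $G$ be the Grassmannian over $\ZZ$ of linear subspaces $\Lambda\subset\PP^\ell$ of codimension $m+1$. Let $V\subset\PP^\ell$ be an irreducible variety over an algebraically closed field. Recall that if $\dim V=m$, the subspaces meeting $V$ form an irreducible hypersurface in $G$, the {\em Chow hypersurface}, which determines $V$. If $\dim V<m$, they form a subset of codimension at least $2$.

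\begin{lemma}\label{Lem:Chow}
For Noetherian $T$ there is a canonical relative effective Cartier divisor $D\subset G_T$, compatible with flat base change, with the following property. The support of each geometric fiber $D_t$ is the union of the Chow hypersurfaces of the $m$-dimensional components of $\phi(Y_t)$.
\end{lemma}

{\bf Proof.} Let $I=\{(y,\Lambda):\phi(y)\in\Lambda\}\subset Y\times G$, with projection $\rho:I\to G_T$. It is a Grassmann bundle over $Y$. So it is flat over $T$, with Cohen--Macaulay fibers of pure dimension $\dim G_t-1$. The sheaf $\cO_I$ has a Koszul resolution on $Y\times G$, so $R\rho_*\cO_I$ is a perfect complex. Let $\Delta$ be its determinant.

Let $W\subset G_T$ be the open set over which $\rho$ is finite. By a dimension count, its complement has codimension at least $2$ in each fiber. On $W$ the complex is the $T$-flat sheaf $\rho_*\cO_I$, whose fibers are Cohen--Macaulay of codimension $1$ on the smooth varieties $W_t$. Locally, this sheaf is therefore the cokernel of an injective square matrix. The determinants of these matrices form a section of $\Delta|_W$, which vanishes exactly on $\rho(I)\cap W$.

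Since $G_T$ has depth at least $2$ at all points outside $W$, the section extends uniquely to $G_T$. It vanishes on no fiber, so its zero scheme $D$ is a relative Cartier divisor. The support of $D_t$ is the union of the codimension $1$ components of $\rho(I_t)$, as required. Each step commutes with flat base change. \qed

\medskip
Apply the lemma to a smooth atlas of $\cM$. The divisor descends to $G\times\cM$. Divisors on $G$ are parametrized by the projective spaces $|\cO_G(e)|$, and only finitely many $e$ occur because $\cM$ is quasi-compact. Embedding the disjoint union of these spaces in a single one, we obtain the {\em Chow morphism}
$$\chi:\cM\longrightarrow\PP^L_\ZZ .$$

\begin{lemma}\label{Lem:inj}
Two geometric points $\mu,\mu'$ of $\cM$ with $\chi(\mu)=\chi(\mu')$ are isomorphic.
\end{lemma}

{\bf Proof.} Let $\Omega$ be an irreducible component of $Y^\circ_\mu$ consisting of well spread tuples. By Lemma \ref{Lem:values}, each fiber of $\phi|_\Omega$ lies in an orbit of the finite group $\Aut(\mu)$. So the closure $V$ of $\phi(\Omega)$ is an $m$-dimensional component of $\phi(Y_\mu)$. By Lemma \ref{Lem:Chow} it is also a component of $\phi(Y_{\mu'})$. The constructible sets $\phi(\Omega)$ and $\phi(Y^\circ_{\mu'})$ then both contain a dense open subset of $V$. Hence they meet, and Lemma \ref{Lem:values} gives $\mu\simeq\mu'$. \qed

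\medskip
Now let $S$ be any scheme. Factor the proper morphism $\chi_S$ as
$$\cM_S\stackrel{q}{\longrightarrow}\mathbf M_S=\Spec_{\PP^L_S}\bigl(\chi_{S*}\cO\bigr)\longrightarrow\PP^L_S .$$
The morphism $q$ is proper and $q_*\cO=\cO$, so $q$ is surjective. By Lemma \ref{Lem:inj} it is bijective on geometric points, and being closed it is a homeomorphism.

Given a morphism from $\cM_S$ to a scheme, the preimage of an affine open $\Spec A$ is thus $q^{-1}(U)$ for a unique open $U\subset\mathbf M_S$. The morphism is given there by a homomorphism $A\to\Gamma(q^{-1}(U),\cO)=\Gamma(U,\cO)$, so it factors uniquely through $q$. Hence $\mathbf M_S$ is a coarse moduli scheme.

The morphism $\mathbf M_S\to\PP^L_S$ is affine and universally closed, that is, integral. If $S$ is locally Noetherian, it is finite by (C). Its formation commutes with flat base change. This completes the proof of the following theorem.

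\begin{theorem}\label{Th:main}
For every scheme $S$, the category $\ocM_{g,n}(\PP^r_S,d)$ is an Artin algebraic stack, proper and of finite presentation over $S$, with finite diagonal and in particular finite stabilizers. It has a coarse moduli scheme $\oM_{g,n}(\PP^r_S,d)$, which is integral over some $\PP^L_S$. If $S$ is locally Noetherian, or flat over a locally Noetherian scheme, then $\oM_{g,n}(\PP^r_S,d)$ is finite over $\PP^L_S$, and hence projective over $S$.
\end{theorem}

When $S$ is not quasi-compact, ``projective'' means proper with a relatively ample invertible sheaf.

\begin{remark}
For locally Noetherian $S$, the algebraic space of \cite{keel-mori} is proper and quasi-finite over $\PP^L_S$ by Lemma \ref{Lem:inj}. It is therefore a scheme, and it coincides with $\mathbf M_S$. For arbitrary $S$, the scheme $\mathbf M_\ZZ\times S$ is projective over $S$ and has the same geometric points as $\mathbf M_S$.
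\end{remark}

\subsection{Stable maps into a projective scheme.}
Let $S$ be locally Noetherian and let $X\subset\PP^r_S$ be closed. The maps which factor through $X$ form a closed substack of $\cM_S$ \cite{grothendieck}. The restriction of $\chi_S$ to it is still proper and injective on geometric points. So the same argument gives it a projective coarse moduli scheme.

\section{Triple covers of $\PP^1$ in characteristic $3$}\label{Sec:example}

We show that the last assertion of Theorem \ref{Th:main} fails for some $S$. The reason is that coarse spaces need not commute with reduction modulo a prime; for modular curves see \cite{cesnavicius}. Take $\cM=\ocM_{1,0}(\PP^3_\ZZ,3)$.

Write $f=(f_0:f_1:f_2:f_3)$. Let $\cN\subset\cM$ be the open substack where $\pi:C\to T$ is smooth and $f_0,f_1$ have no common zero. There the divisor $B=\{f_0=0\}$ is finite and flat of degree $3$ over $T$. The sheaf $F=\pi_*f^*\cO(1)/\cO f_0$ is locally free of rank $2$, and $f_1$ is a nowhere vanishing section of it. The linear form $\tau(s)=\Tr_{B/T}(s/f_1)$ on $F$ satisfies $\tau(f_1)=3$. Locally we can write $f_2\wedge f_3=f_1\wedge w$, with $w$ unique modulo $f_1$. Hence $\theta=\tau(w)$ is a well defined function on $\cN_{\FF_3}$.

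Let $R=\ZZ_3[\zeta]$, where $\zeta$ is a primitive cube root of unity, and put $\lambda=\zeta-1$. The curve
$$y^2=\frac{(\lambda x+1)^3-1}{\lambda^3}=x^3+\frac3\lambda x^2+\frac3{\lambda^2}x$$
is smooth over $R$, with reduction $y^2=x^3-x$. It has the automorphism $x\mapsto\zeta x+1$. Over $R[[a_2,b_2,a_3,b_3]]$ consider the stable map
$$f=(y:1:a_2x+b_2:a_3x+b_3),$$
and let $\mu$ be its closed fiber. Since $\tau(x)=-3/\lambda$, on this family we have
$$\theta\equiv\frac3\lambda\,(a_2b_3-b_2a_3)\pmod 3 .$$

A function on a neighborhood of $\mu$ in $\cM$ pulls back to a power series invariant under $(a_j,b_j)\mapsto(\zeta a_j,\,a_j+b_j)$. The linear forms $a_j$ and $a_j-\lambda b_j$ are eigenvectors, with eigenvalues $\zeta$ and $1$. So the part of the series which is bilinear in $(a_2,b_2)$ and $(a_3,b_3)$ is a multiple of $(a_2-\lambda b_2)(a_3-\lambda b_3)$. In particular $a_2b_3$ and $b_2a_3$ have equal coefficients. In $\theta$ these coefficients differ by $6/\lambda\notin3R$. Thus $\theta$ does not lift to any neighborhood of $\mu$.

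Put $\cA=\chi_*\cO_\cM$ and $\cA_3=\chi_*(\cO_\cM/3)$. As $\chi$ is a homeomorphism onto its image, we have shown that the cokernel $\cQ$ of $\cA\to\cA_3$ is nonzero. Now take
$$S=\Spec(\ZZ\oplus J),\qquad J=\FF_3^{\oplus\mathbb N},\qquad J^2=0 .$$
Then $\chi_{S*}\cO=\cA\oplus\cA_3^{\oplus\mathbb N}$. Its quotient by the submodule generated by $\cA$ is $\cQ^{\oplus\mathbb N}$, which is killed by $J$ and is not finitely generated. So $\mathbf M_S$ is integral but not finite over $\PP^L_S$, and therefore it is not of finite type over $S$. Since a coarse moduli scheme is unique, $\ocM_{1,0}(\PP^3_S,3)$ has no projective one.

\end{document}
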